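\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\E}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\coker}{\operatorname{coker}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Splitting of vector bundles on toric varieties from one fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Sayrafi's Horrocks-type splitting criterion for smooth projective toric varieties, using the Koszul complex of a torus-fixed point in place of a resolution of the diagonal. The proof also weakens the ampleness hypothesis to nefness.
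\end{abstract}

\maketitle

\section{Introduction}

It is an old problem to recognize direct sums of line bundles from their cohomology. On projective space the answer is due to Horrocks: they are exactly the vector bundles whose twists have no intermediate cohomology \cite{Horrocks64}. Criteria of this kind are now known for Grassmannians and quadrics \cite{Ott89}, for products of projective spaces \cite{CM05,BM11,EES15,Schreyer22}, and for smooth projective toric varieties of Picard rank 2 \cite{BS24}.

Sayrafi obtained such a criterion on every smooth projective toric variety, for sums of line bundles whose consecutive differences are ample \cite[Thm.~1]{Sayrafi24}. We give an elementary proof of that theorem, which needs the differences only to be nef. Throughout, the ground field $k$ is algebraically closed and $h^q=\dim_k H^q$.

\begin{maintheorem}\label{thm:main}
  Let $X$ be a smooth projective toric variety and let $\E'=\bigoplus_{i=1}^n\OO(D_i)^{r_i}$, where $D_{i+1}-D_i$ is nef (for instance, ample) for $0<i<n$. Any vector bundle $\E$ on $X$ satisfying $h^q(X,\E\otimes\cL)=h^q(X,\E'\otimes\cL)$ for all $q\geq0$ and $\cL\in\Pic X$ is isomorphic to $\E'$.
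\end{maintheorem}

With nef differences, this was proved for products of projective spaces by Eisenbud--Erman--Schreyer \cite[Thm.~7.2]{EES15} and in Picard rank 2 by Brown--Sayrafi \cite[Thm.~1.5]{BS24}; we have not found the general case in the literature. Yu \cite{Yu26} recently proved a different criterion under the same ordering, in terms of $c_2$ and restrictions to invariant curves.

The proof in \cite{Sayrafi24} studies the Fourier--Mukai spectral sequence of the Hanlon--Hicks--Lazarev resolution of the diagonal \cite{HHL24}. It controls the terms of that resolution through Bondal's stratification of a real torus and then applies Batyrev--Borisov vanishing to a perturbed $\mathbb Q$-divisor. We use none of these. Our tools are a Koszul complex, Serre duality, and Demazure vanishing.

Our model is the proof of Horrocks' criterion by Castelnuovo--Mumford regularity \cite[Lect.~14]{Mumford66}, as adapted to products of projective spaces by Ballico--Malaspina \cite[Thm.~1.3]{BM11}. It rests on the fact that a globally generated bundle with a nonzero map to $\OO_X$ has $\OO_X$ as a summand. What makes this idea work on any $X$ in Theorem~\ref{thm:main} is that generation at a \emph{single} point is enough. We may therefore choose a torus-fixed point, which is a complete intersection of invariant divisors. No torus action on $\E$ is involved.

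\subsection*{Outline}

In \S\ref{sec:recipe} we give a splitting criterion on any smooth projective variety having a point which is a complete intersection. In \S\ref{sec:toric} we check its hypothesis for nef divisors on toric varieties and deduce Theorem~\ref{thm:main}. A closing example, independent of the proof, shows that the hypothesis on the $D_i$ cannot be omitted.

\section{A one-point recipe for splitting criteria}\label{sec:recipe}

Let $X$ be a smooth projective variety of dimension $d$, and fix effective divisors $Y_1,\dots,Y_d$ whose scheme-theoretic intersection is one reduced point $x$. For a subset $I\subseteq\{1,\dots,d\}$ put $Y_I=\sum_{i\in I}Y_i$.

\begin{definition}\label{def:regular}
  A vector bundle $\E$ on $X$ is \emph{regular} (with respect to $Y_1,\dots,Y_d$) if $H^{|I|}(X,\E(-Y_I))=0$ for every nonempty $I$.
\end{definition}

For hyperplanes in $\PP^d$ this is Mumford's $0$-regularity, and for pullbacks of hyperplanes to a product of projective spaces it is \cite[Def.~1.2]{BM11}.

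\begin{lemma}\label{lem:summand}
  Let $\E$ be a regular vector bundle.
  \begin{enumerate}[label=\normalfont(\alph*)]
  \item The global sections of $\E$ generate the stalk $\E_x$.
  \item If $H^d(X,\E\otimes\omega_X)\neq0$, then $\OO_X$ is a direct summand of $\E$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The Koszul complex on the equations of $Y_1,\dots,Y_d$ resolves the structure sheaf of $x$. Tensoring it with $\E$ gives an exact sequence
  \[ 0\to\cK_d\to\dots\to\cK_1\to\cK_0=\E\to\E|_x\to0, \qquad \cK_p=\bigoplus_{|I|=p}\E(-Y_I). \]
  Let $\cZ_p$ be the image of $\cK_p\to\cK_{p-1}$, with $\cZ_{d+1}=0$. Since $H^p(X,\cK_p)=0$ for $p\geq1$, the sequences $0\to\cZ_{p+1}\to\cK_p\to\cZ_p\to0$ give injections
  \[ H^1(X,\cZ_1)\hookrightarrow H^2(X,\cZ_2)\hookrightarrow\dots\hookrightarrow H^{d+1}(X,\cZ_{d+1})=0. \]
  As $\cZ_1$ is the kernel of $\E\to\E|_x$, the map from $H^0(X,\E)$ to the fiber $\E|_x$ is onto. Now apply Nakayama's lemma.

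  (b) By Serre duality there is a nonzero map $\varphi\colon\E\to\OO_X$. Since $X$ is integral, $\varphi$ is nonzero on every stalk, so by (a) there is a global section $s\colon\OO_X\to\E$ with $\varphi\circ s\neq0$. But $\varphi\circ s\in H^0(X,\OO_X)=k$, so a scalar multiple of $s$ splits $\varphi$.
\end{proof}

As in \cite{EES15,BS24,Sayrafi24}, we now remove summands one after another. Those proofs start from the highest summand, while we start from the lowest.

\begin{proposition}\label{prop:splitting}
  Let $\E'=\bigoplus_{i=1}^n\OO(D_i)^{r_i}$, where $\OO(D_j-D_i)$ is regular for all $i\leq j$. Any vector bundle $\E$ satisfying $h^q(X,\E\otimes\cL)=h^q(X,\E'\otimes\cL)$ for all $q\geq0$ and $\cL\in\Pic X$ is isomorphic to $\E'$.
\end{proposition}
\begin{proof}
  We induct on the rank of $\E'$. If $\E'=0$, then $\E$ is regular and has no nonzero sections, so $\E=0$ by Lemma~\ref{lem:summand}(a).

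  Otherwise we may assume that $r_1>0$ and, after twisting both bundles, that $D_1=0$. Then $\E'$ is regular, and $\E'=\OO_X\oplus\cF'$, where $\cF'$ is obtained by lowering $r_1$ by one. In particular $H^d(X,\E'\otimes\omega_X)\neq0$. By hypothesis, $\E$ is also regular with $H^d(X,\E\otimes\omega_X)\neq0$, so $\E\cong\OO_X\oplus\cF$ for some vector bundle $\cF$ by Lemma~\ref{lem:summand}(b). Subtracting $h^q(X,\cL)$ from both sides of the hypothesis gives $h^q(X,\cF\otimes\cL)=h^q(X,\cF'\otimes\cL)$ for all $q$ and $\cL$. Hence $\cF\cong\cF'$ by induction.
\end{proof}

\section{Nef Divisors on Toric Varieties}\label{sec:toric}

Now let $X$ be a smooth projective toric variety of dimension $d$, with fan $\Sigma$ in $N_\RR$ and character lattice $M$. A ray $\rho$ has a primitive generator $u_\rho$ and an invariant prime divisor $Y_\rho$, and a cone $\sigma$ has an affine chart $U_\sigma$. We use three textbook facts. They are stated over $\mathbb C$ in \cite{CLS11} and hold in every characteristic.

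\begin{enumerate}[label=(\Roman*), ref=\Roman*]
\item\label{fact:strata} The $d$ divisors given by the rays of a maximal cone meet transversally in one point. Each $Y_\rho$ is a smooth projective toric variety, and the other invariant prime divisors that meet it restrict to distinct invariant prime divisors on it \cite[\S\S3.1--3.2]{CLS11}.
\item\label{fact:sections} Every divisor is linearly equivalent to some $A=\sum a_\rho Y_\rho$. Let $\psi_A\colon N_\RR\to\RR$ be linear on each cone with $\psi_A(u_\rho)=a_\rho$. The characters $\chi^m$ with $m+\psi_A\geq0$ on $\sigma$ form a basis of $H^0(U_\sigma,\OO(A))$ \cite[\S\S4.2--4.3]{CLS11}. If $A$ is nef, then $\psi_A$ is convex in the usual sense \cite[Thms.~6.1.7, 6.3.12]{CLS11}. (The support function in \cite{CLS11} is $-\psi_A$.)
\item\label{fact:demazure} Demazure vanishing: if $A$ is nef, then $H^q(X,\OO(A))=0$ for all $q\geq1$ \cite[Thm.~9.2.3]{CLS11}.
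\end{enumerate}

The next lemma is also standard, but we include its proof.

\begin{lemma}\label{lem:restriction}
  If $A$ is nef and $Y=Y_\rho$, then $H^0(X,\OO(A))\to H^0(Y,\OO(A)|_Y)$ is onto.
\end{lemma}
\begin{proof}
  We may take $A$ invariant. The target is then $M$-graded, and it suffices to lift a nonzero section $s$ of some degree $m$. Put $f=m+\psi_A$. Since $Y$ is integral, $s$ is nonzero on $Y\cap U_\sigma$ for every cone $\sigma\supseteq\rho$. Applying \eqref{fact:sections} to $\OO(A)|_Y=\OO(A)/\OO(A-Y)$, we see that $s$ is a multiple of the class of $\chi^m$ on each such chart, that $f\geq0$ on each such $\sigma$, and that $f(u_\rho)=0$. These cones cover a neighborhood of $u_\rho$, and a local minimum of a convex function is a global minimum. Thus $f\geq0$ everywhere, so $\chi^m\in H^0(X,\OO(A))$. A multiple of $\chi^m$ restricts to $s$ on one chart, and hence on all of $Y$.
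\end{proof}

\begin{proposition}\label{prop:vanishing}
  Let $A$ be nef, and let $Y_1,\dots,Y_p$ be distinct invariant prime divisors with a common point, where $p\geq0$. Then
  \[ H^q(X,\OO(A-Y_1-\dots-Y_p))=0 \quad\text{for all } q\geq\max(p,1). \]
\end{proposition}
\begin{proof}
  We induct on $p$, for all $X$ at once. The case $p=0$ is \eqref{fact:demazure}. For $q\geq p\geq1$, put $Y=Y_p$ and $B=A-Y_1-\dots-Y_{p-1}$, and consider the exact sequence
  \[ H^{q-1}(\OO(B))\xrightarrow{\ \alpha\ }H^{q-1}(\OO(B)|_Y)\to H^q(\OO(B-Y))\to H^q(\OO(B)). \]
  The last group vanishes by induction, so it suffices to show that $\alpha$ is onto. If $q=1$, then $B=A$ and this is Lemma~\ref{lem:restriction}. If $q\geq2$, then $q-1\geq\max(p-1,1)$. By \eqref{fact:strata}, the inductive hypothesis applies to the toric variety $Y$, the nef class $A|_Y$, and the divisors $Y_i\cap Y$ for $i<p$. It shows that the target of $\alpha$ is zero.
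\end{proof}

\begin{remark}
  For ample $A$, Proposition~\ref{prop:vanishing} is contained in a vanishing result of Musta\c{t}\u{a} \cite[Cor.~2.5(iii)]{Mustata02}, and the remark following that result mentions a proof by a similar induction. For $A=0$, see \cite[\S2]{DGKS14}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $Y_1,\dots,Y_d$ be the divisors given by the rays of a maximal cone. By \eqref{fact:strata} they cut out one reduced point, and by Proposition~\ref{prop:vanishing} every nef line bundle is regular with respect to them. For $i\leq j$, the divisor $D_j-D_i$ is a (possibly empty) sum of nef divisors, hence nef. So Proposition~\ref{prop:splitting} gives $\E\cong\E'$.
\end{proof}

Eisenbud, Erman, and Schreyer asked whether a bundle on a product of projective spaces must split whenever its twists have the cohomology of a sum of line bundles, with no ordering assumed \cite[Question~7.1]{EES15}. The following example, which we have not seen recorded, shows that it need not.

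\begin{example}
  Let $X=\PP^1\times\PP^1$ and write $H^q_*(\cF)=\bigoplus_{a,b}H^q(X,\cF(a,b))$, so that $H^0_*(\OO_X)=S=k[x_0,x_1,y_0,y_1]$. The Koszul resolution of $k$ over $S$ sheafifies to an exact sequence $0\to\cC_4\to\dots\to\cC_0\to0$ with $\cC_4=\omega_X$. The bundles $\cF=\coker(\cC_4\to\cC_3)$ and $\cG=\ker(\cC_1\to\cC_0)$ fit into
  \begin{equation}\label{eq:example}
    0\to\cF\to\cC_2\to\cG\to0, \qquad \cC_2=\OO(-2,0)\oplus\OO(-1,-1)^4\oplus\OO(0,-2).
  \end{equation}
  The sequence $H^0_*(\cC_2)\to H^0_*(\cC_1)\to H^0_*(\cC_0)$ is exact, so $H^0_*(\cC_2)\to H^0_*(\cG)$ is onto. By Serre duality and the self-duality of the Koszul complex, $H^2_*(\cC_4)\to H^2_*(\cC_3)\to H^2_*(\cC_2)$ is exact as well. Since $H^2_*$ is right exact, $H^2_*(\cF)\to H^2_*(\cC_2)$ is injective. Thus the connecting maps of every twist of \eqref{eq:example} vanish, and
  \[ h^q(X,(\cF\oplus\cG)\otimes\cL)=h^q(X,\cC_2\otimes\cL) \quad\text{for all } q \text{ and } \cL. \]
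  If $\cF\oplus\cG$ were a sum of line bundles, then $H^0_*(\cG)$ would be a projective $S$-module. This is impossible, because it is the second syzygy module of $k$, which has projective dimension $4$.
\end{example}

\end{document}
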